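# The optimal finite-horizon coupling of two geometric Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka, Mijatović and Širaj showed that, when two geometric Brownian motions drift towards each other, the mirror and synchronous couplings need not minimise and maximise the probability of not meeting by a fixed time. They left the optimal couplings undetermined and made a conjecture about exponential efficiency. We solve both optimisation problems. For unequal volatilities, the optimal coupling is unique in law and switches between mirror and synchronous coupling across a single Lipschitz curve. We prove the conjecture in a stronger form: the conjectured couplings are optimal up to an explicit, best possible factor, uniformly in the horizon and the starting points. For equal volatilities we compute both values explicitly.

## 1. The problem and previous results

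A *coupling* is a pair $(B,V)$ of Brownian motions with respect to a common filtration. Let
$$dX=X(\sigma_1dB+\nu_1dt),\qquad dY=Y(\sigma_2dV+\nu_2dt),\qquad \sigma_1\sigma_2>0,$$
with distinct positive starting points, and let $\tau$ be the first meeting time. By symmetry, assume $X_0>Y_0$ and $\sigma_1,\sigma_2>0$. Put
$$z=\log\frac{X_0}{Y_0},\qquad \mu=\nu_2-\nu_1+\frac{\sigma_1^2-\sigma_2^2}{2},\qquad a=|\sigma_1-\sigma_2|,\qquad b=\sigma_1+\sigma_2 .$$
Then $\tau$ is the first zero of
$$Z_s=\log(X_s/Y_s)=z-\mu s+M_s,\qquad M=\sigma_1B-\sigma_2V.$$
We have $d\langle M\rangle_s=v_s\,ds$ with $a^2\le v_s\le b^2$. The synchronous coupling $dV=dB$ gives $v=a^2$, and the mirror coupling $dV=-dB$ gives $v=b^2$. We study
$$u^{\min}(z,T)=\inf\mathbb P(\tau>T),\qquad u^{\max}(z,T)=\sup\mathbb P(\tau>T),$$
where the extrema are over all couplings.

Let $N$ and $\varphi$ be the standard normal distribution function and density, and let
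$$m(y)=\frac{N(-y)}{\varphi(y)}=\int_0^\infty e^{-ys-s^2/2}\,ds.$$
If $v\equiv\sigma^2>0$, then $\mathbb P(\tau>t)$ equals
$$h_\sigma(z,t)=N\Big(\frac{z-\mu t}{\sigma\sqrt t}\Big)-e^{2\mu z/\sigma^2}N\Big(\frac{-z-\mu t}{\sigma\sqrt t}\Big).$$

**Previous results.** Jacka, Mijatović and Širaj [1] proved the following.

- If $\mu\le0$, the mirror coupling attains $u^{\min}$ and the synchronous coupling attains $u^{\max}$.
- If $\mu>0$ and $a>0$, both statements fail.
- If $\mu>0$, these couplings are not even *efficient*: their tails do not have the optimal exponential rate as $T\to\infty$.

They conjectured that, for $\mu>0$, the synchronous coupling is efficient for the minimum and the mirror coupling is efficient for the maximum. To my knowledge, these remain the best results on the problem.

The related problem of controlling volatility to end above a threshold, with no absorption, has an explicit solution. See McNamara [2], Peng and Zhou [3], and Chen, Wu and Zhou [4]. The two-piece normal law in Theorem 2(c) is known from that problem.

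## 2. New results

Assume from now on that $\mu>0$. To treat both problems together, use the following notation.

| problem | $u$ | $(\alpha,\beta)$ | $c(x)$ for $x<0$ | $c(x)$ for $x\ge0$ |
|---|---|---|---|---|
| minimum | $u^{\min}$ | $(a,b)$ | $+1$ | $-1$ |
| maximum | $u^{\max}$ | $(b,a)$ | $-1$ | $+1$ |

For $\sigma>0$, let $\gamma_\sigma(t)$ be the inflection point of $h_\sigma(\cdot,t)$. We will see that it is the unique positive root of
$$z=2\mu t\Big[1-\frac{\mu\sqrt t}{\sigma}\,m\Big(\frac{z+\mu t}{\sigma\sqrt t}\Big)\Big].$$

**Theorem 1 (the optimal coupling).** Let $\sigma_1\ne\sigma_2$. In each problem, $u\in C^{2,1}([0,\infty)\times(0,\infty))$. There is a curve $\gamma$, with $\gamma(0)=0$, such that $u_{zz}(z,t)$ has the sign of $\gamma(t)-z$. Moreover:

**(a)** A coupling is optimal for the horizon $T$ if and only if
$$dV_s=c\big(Z_s-\gamma(T-s)\big)\,dB_s\quad\text{on }[0,\tau\wedge T].\tag{1}$$
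Such a coupling exists, and the law of $(B,V)$ stopped at $\tau\wedge T$ is unique.

**(b)** The function $\gamma(t)-\mu t$ is nondecreasing and $\gamma(t)/t$ is nonincreasing. The curve is Lipschitz, with $\mu\le\gamma'\le2\mu$ a.e., and $\gamma_a\le\gamma\le\gamma_b$. Also
$$\lim_{t\to0}\frac{\gamma(t)}t=2\mu,\qquad \frac{a^2}{2\mu}\le\lim_{t\to\infty}\big(\gamma(t)-\mu t\big)\le\frac{b^2}{2\mu}.$$

**(c)** The value is unchanged if only couplings in the natural filtration of $B$ are allowed. In that filtration it is attained if and only if $\sigma_1>\sigma_2$.

Thus, to maximise the chance of meeting by time $T$, one couples synchronously below the curve and by reflection above it. By (c), our values agree with those of [1], where $B$ and the filtration are fixed in advance.

**Theorem 2 (sharp efficiency).** Let $\sigma_1\neq\sigma_2$.

**(a)** For all $z,T>0$,
$$\frac ab\,h_a\le u^{\min}\le h_a,\qquad h_b\le u^{\max}\le\frac ba\,h_b .$$
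The constants $a/b$ and $b/a$ are best possible.

**(b)** In each problem there is a constant $\kappa$, depending only on $\alpha/\beta$, such that $u(z,T)/h_\alpha(z,T)\to\kappa$ as $T\to\infty$, uniformly for bounded $z>0$. Hence
$$u(z,T)\sim\kappa\,\sqrt{\frac2\pi}\,\frac{\alpha z}{\mu^2}\,e^{\mu z/\alpha^2}\;T^{-3/2}e^{-\mu^2T/(2\alpha^2)}.$$
The constants satisfy
$$\frac ab\le\kappa^{\min}\le\frac{2a}{a+b}<1<\frac{2b}{a+b}\le\kappa^{\max}\le\frac ba .$$

**(c)** For $x\in\mathbb R$,
$$\lim_{T\to\infty}u(\mu T+x\sqrt T,T)=\begin{cases}\frac{2\alpha}{\alpha+\beta}N(x/\alpha),&x\le0,\\[2pt] 1-\frac{2\beta}{\alpha+\beta}N(-x/\beta),&x\ge0.\end{cases}$$

**Theorem 3 (equal volatilities).** Let $\sigma_1=\sigma_2$.

**(a)** We have $u^{\min}(z,T)=2N\big((z-\mu T)^+/(b\sqrt T)\big)-1$. This value is attained by using the mirror coupling until $Z_s\le\mu(T-s)$ and the synchronous coupling afterwards.

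**(b)** If $z>\mu T$, then $u^{\max}(z,T)=1$. If $0<z\le\mu T$, then $u^{\max}(z,T)=F(z,T)$, where
$$F(z,t)=2\varphi\Big(\frac{\mu t-z}{b\sqrt t}\Big)\sum_{k\ge0}\Big[m\Big(\frac{(2k+1)\mu t-z}{b\sqrt t}\Big)-m\Big(\frac{(2k+1)\mu t+z}{b\sqrt t}\Big)\Big],$$
and no coupling attains this value. For fixed $z$, we have $u^{\max}(z,T)/h_b(z,T)\to\pi^2/4$ as $T\to\infty$.

Theorems 2 and 3 prove the conjecture of [1] for all parameters.

The main idea is to study $\rho=-u_t/u_z$, the velocity of the level sets of $u$. In this variant of the Cole–Hopf transformation, the Bellman equation becomes a Burgers equation whose viscosity jumps at the fixed level $\rho=\mu$. We construct $\rho$ first and then recover $u$.

## 3. A Burgers equation with discontinuous viscosity

In Sections 3–6 we assume $a>0$. In Sections 3 and 4, the pair $(\alpha,\beta)\in[a,b]^2$ is arbitrary. Set
$$A(r)=\begin{cases}\alpha^2/2,&r<\mu,\\ \beta^2/2,&r\ge\mu,\end{cases}\qquad K(r)=\frac{r-\mu}{A(r)}.$$
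The function $K$ is continuous and increasing. Choose smooth functions $A_n$ with values in $[a^2/2,b^2/2]$, such that $A_n(0)=A(0)$ and $A_n\to A$ away from $\mu$. If $\alpha=\beta$, take $A_n=A$.

Let $r=r^n$ solve, for $z,t>0$,
$$r_t=A_n(r)r_{zz}+(\mu-2r)r_z,\qquad r(0,t)=0,\qquad r(z,0)=n\big(1-e^{-\mu z/A(0)}\big).\tag{2}$$
The initial datum has bounded derivatives of every order. It satisfies the compatibility condition $A(0)r_{zz}+\mu r_z=0$ at the corner.

Standard quasilinear theory gives a solution with $0\le r\le n$ that is smooth for $z,t>0$, with $r,r_z,r_{zz},r_t$ bounded and continuous on every strip $[0,\infty)\times[0,T]$. See [5, Ch. V, Theorem 6.1], with exhaustion by bounded intervals as in §8 there. We use the usual maximum principle on such strips, for operators with bounded coefficients and functions of at most linear growth.

**Lemma 4.** For $t>0$:

1. $r_z\ge0$, $r_{zz}\le0$ and $tr_t+zr_z\ge0$.
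2. $r\le z/(2t)+\mu/2$ and $\liminf_n r^n\ge z/(2t)$.
3. $r_z\le\Lambda(t)$ and $|r_t|\le(\mu+z/t)\Lambda(t)$, where $\Lambda(t)=\frac12(\mu+1/t)e^{2(\mu+1/t)/a^2}$.
4. If $r_\sigma^n$ is the solution for $\alpha=\beta=\sigma$, then $r^n_b\le r^n\le r^n_a$.

*Proof.* (1) Write $k=r_z$ and $q=r_{zz}$. The operator
$$\mathcal Lf=f_t-A_nf_{zz}-(\mu-2r)f_z-(A_n'q-2k)f$$
annihilates $k$ and $r_t$. We have $k\ge0$ initially, and also at $z=0$ because $r\ge0$. So $k\ge0$.

Differentiating (2) twice gives
$$q_t=A_nq_{zz}+(2A_n'k+\mu-2r)q_z+(A_n''k^2+A_n'q-6k)q.$$
Initially $q\le0$, and (2) gives $q(0,t)=-\mu k(0,t)/A(0)\le0$. So $q\le0$.

Finally, $\mathcal L(tr_t+zk)=-A_nq\ge0$, and $tr_t+zk\ge0$ on the parabolic boundary. This gives the third inequality.

(2) For $\delta>0$, the function $(z+\delta)/(2t)+\mu/2$ solves the differential equation in (2). It is positive at $z=0$ and exceeds $n$ when $t\le\delta/(2n)$. Comparison, followed by $\delta\to0$, gives the upper bound.

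For the lower bound, fix $\varepsilon,\delta>0$ and put
$$f=l-\eta,\qquad l=\frac z{2(t+\varepsilon)},\qquad \eta=\delta e^{(b^2+\mu+1)t}(1+z^2).$$
In each strip, the set $\{f\ge0\}$ is compact and avoids $z=0$. Hence $f(\cdot,0)<r^n(\cdot,0)$ for large $n$. On $\{f\geq0\}$,
$$f_t-A_nf_{zz}-(\mu-2f)f_z=-\eta_t+A_n\eta_{zz}+\mu\eta_z-(\mu+2\eta)l_z-2f\eta_z\le-\eta<0.$$
At a first contact point of $f$ and $r^n$, the left side would be nonnegative. Therefore $f<r^n$. Let $n\to\infty$, and then $\delta,\varepsilon\to0$.

(3) By (1) and the equation, $-(z/t)k\le r_t\le\mu k$. Thus
$$A_nk_z=r_t+(2r-\mu)k\ge-(\mu+z/t)k.$$
Integrating over $[0,1]$ gives $k(0,t)\le e^{2(\mu+1/t)/a^2}k(1,t)$. By concavity, $k(z,t)\le k(0,t)$ and $k(1,t)\le r(1,t)\le(\mu+1/t)/2$.

(4) The difference $d=r^n_a-r$ is nonnegative on the parabolic boundary, and
$$d_t-\tfrac{a^2}2d_{zz}-(\mu-2r_a^n)d_z+2kd=\big(\tfrac{a^2}2-A_n(r)\big)q\ge0.$$
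So $d\ge0$. With $b$ in place of $a$, all the inequalities reverse. ∎

By Lemma 4 and equation (2), the functions $r^n,r^n_z,r^n_t,r^n_{zz}$ are bounded on compact subsets of $[0,\infty)\times(0,\infty)$, uniformly in $n$. Along a subsequence, $r^n$ converges locally uniformly to a function $\rho$. By interpolation, $r^n_z\to\rho_z$ locally uniformly as well.

The limit is concave in $z$, vanishes at $z=0$, and inherits the bounds of Lemma 4(3). It satisfies
$$\frac z{2t}\le\rho\le\frac z{2t}+\frac\mu2.\tag{3}$$
Concavity and (3) imply $\rho_z\ge1/(2t)$.

Divide (2) by $A_n(r)$ to obtain
$$\partial_t\int_\mu^r\frac{ds}{A_n(s)}+\partial_z\int_\mu^r\frac{2s-\mu}{A_n(s)}\,ds=r_{zz}.$$
Passing to the limit gives, in the sense of distributions,
$$K(\rho)_t+\big(\rho K(\rho)\big)_z=\rho_{zz}.\tag{4}$$

## 4. The Bellman equation and the switching curve

### Construction of the solution

By (4), the continuous one-form $-K(\rho)\,dz+(\rho K(\rho)-\rho_z)\,dt$ is closed. It therefore has a $C^1$ potential, which we write as $\log p$. Then
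$$p_z=-K(\rho)p,\qquad p_t=-(\rho p)_z,\qquad \partial_t\log p(0,t)=-\rho_z(0,t).\tag{5}$$
The function $p(\cdot,t)$ is log-concave. By (3), it has Gaussian decay, locally uniformly in $t>0$. Since $\rho p$ vanishes at $0$ and at $\infty$, the mass $\int_0^\infty p\,dz$ is constant. Normalise it to be $1$, and define
$$u(z,t)=\int_0^zp(y,t)\,dy.$$
Section 5 identifies this function with the value function.

By (5), $u_t=-\rho p$ and $u_{zz}=(\mu-\rho)p/A(\rho)$. Thus $u\in C^{2,1}$ and
$$u_t=A(\rho)u_{zz}-\mu u_z,\qquad u(0,t)=0.\tag{6}$$
The derivatives $u_z$ and $u_{zz}$ are bounded and uniformly continuous on $[0,\infty)\times[\delta,T]$ for every $\delta>0$.

Define $\gamma(t)$ by $\rho(\gamma(t),t)=\mu$. Then $u_{zz}$ has the sign of $\gamma(t)-z$.

### Small times

We use an elementary observation twice. Suppose that the logarithmic derivatives of log-concave probability densities $q_t$ converge locally uniformly to that of a half-normal or two-piece normal density $q$. Then $q_t/q_t(0)\to q/q(0)$, and concavity gives a common bound $Ce^{-|x|}$ for these ratios. Hence $q_t\to q$ pointwise and in $L^1$.

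The density $x\mapsto\sqrt t\,p(x\sqrt t,t)$ on $[0,\infty)$ has logarithmic derivative $-\sqrt t\,K(\rho(x\sqrt t,t))$. By (3), this tends to $-x/\beta^2$ as $t\to0$. Consequently, as $t\to0$,
$$\sqrt t\,p(0,t)\to\frac2{\beta\sqrt{2\pi}},\qquad u(z,t)\to1\quad(z>0).\tag{7}$$

### Explicit bounds and large times

Write $\rho_\sigma$ and $p_\sigma$ for the functions obtained when $\alpha=\beta=\sigma$. In that case (6) is linear, and Itô's formula with (7) gives $u=h_\sigma$. Computing $-\partial_th_\sigma/\partial_zh_\sigma$ yields
$$\rho_\sigma(z,t)=\frac z{2t}\Big[1-\frac{\mu\sqrt t}\sigma\, m\Big(\frac{z+\mu t}{\sigma\sqrt t}\Big)\Big]^{-1}.\tag{8}$$
This justifies the description of $\gamma_\sigma$ in Section 2. Lemma 4(4) gives
$$\rho_b\le\rho\le\rho_a.\tag{9}$$

Since $m(y)=y^{-1}-(1+o(1))y^{-3}$ as $y\to\infty$, formula (8) gives
$$\rho_\sigma(z,t)=\mu+\frac{z-\mu t-\sigma^2/(2\mu)+o(1)}{2t}\qquad(t\to\infty,\ z/t\to\mu).\tag{10}$$
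By (9) and (10), the logarithmic derivative of $x\mapsto\sqrt t\,p(\mu t+x\sqrt t,t)$ tends locally uniformly to $-x/\varsigma(x)^2$, where
$$\varsigma(x)=\alpha\mathbf 1_{\{x<0\}}+\beta\mathbf 1_{\{x\ge0\}}.$$
The observation above gives, pointwise and in $L^1$,
$$\sqrt t\,p(\mu t+x\sqrt t,t)\to\frac2{\alpha+\beta}\,\varphi\Big(\frac x{\varsigma(x)}\Big)\qquad(t\to\infty).\tag{11}$$

### Proof of Theorem 1(b)

By (3), $\mu t\le\gamma(t)\le2\mu t$. By Lemma 4(1), $\rho(\lambda z,\lambda t)$ is nondecreasing in $\lambda$. So $\gamma(t)/t$ is nonincreasing.

Concavity and (2) give $r_t+\mu r_z\le2r_z(\mu-r)$. Hence the inequality $r<\mu$ persists forwards in time along lines of slope $\mu$. Letting $n\to\infty$, we find that $z<\gamma(t)$ implies $z+\mu s\le\gamma(t+s)$. So $\gamma(t)-\mu t$ is nondecreasing.

Together these facts give
$$\mu s\le\gamma(t+s)-\gamma(t)\le2\mu s.$$
By (9), $\gamma_a\le\gamma\le\gamma_b$. The two limits follow from (8) and (10). ∎

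## 5. Proof of Theorem 1(a) and (c)

Now take $(\alpha,\beta)$ as in the table.

### Verification

We first control the discontinuity of $u$ at $(0,0)$. The Gaussian supersolution used below is familiar from the theory of $G$-Brownian motion; compare [6].

**Lemma 5.** Uniformly over all couplings,
$$\mathbb E\big[u(Z_{T-\delta},\delta);\ \tau>T-\delta\big]-\mathbb P(\tau>T)\to0\qquad(\delta\to0).$$

*Proof.* Let $\vartheta=a^2/(2b^2)$ and $f(x,t)=t^{-\vartheta}e^{-x^2/(2b^2t)}$. Then $f_t\ge\frac v2f_{xx}$ for every $v\in[a^2,b^2]$. So $f(z-\mu t+M_s,\,t-s+\eta^2)$, $0\le s\le t$, is a supermartingale. It follows that
$$\mathbb P(|Z_t|\le\eta)\le e^{1/(2b^2)}(\eta^2/t)^\vartheta .$$
The difference in the lemma is bounded in absolute value by
$$\mathbb P(|Z_{T-\delta}|\le\eta)+1-u(\eta,\delta)+\mathbb P\Big(\sup_{T-\delta\le s\le T}|Z_s-Z_{T-\delta}|\ge\eta\Big).$$
Let $\delta\to0$, using (7) and Doob's inequality, and then let $\eta\to0$. ∎

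Put $D_s=Z_s-\gamma(T-s)$. Itô's formula and (6) give
$$\mathbb E\big[u(Z_{T-\delta},\delta);\tau>T-\delta\big]=u(z,T)+\frac12\,\mathbb E\int_0^{\tau\wedge(T-\delta)}\big(v_s-\varsigma(D_s)^2\big)u_{zz}(Z_s,T-s)\,ds.\tag{12}$$
The integrand is nonnegative in the minimum problem and nonpositive in the maximum problem. By Lemma 5, $u(z,T)$ is therefore a lower bound, respectively an upper bound, for $\mathbb P(\tau>T)$.

The process $D$ is a semimartingale with $d\langle D\rangle_s\ge a^2ds$. By the occupation formula it spends zero time at $0$. So the bound is attained if and only if $v_s=\varsigma(D_s)^2$ almost everywhere on $[0,\tau\wedge T]$, almost surely.

That condition says $d\langle B,V\rangle_s=c(D_s)\,ds$. Equivalently, $V-\int c(D)\,dB$ has zero quadratic variation on this interval, which is (1).

### Existence and uniqueness

Let $g(s)=\gamma'(T-s)-\mu\in[0,\mu]$. Put $W=B$ if $\sigma_1>\sigma_2$, and $W=-V$ if $\sigma_1<\sigma_2$. In both cases, (1) gives
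$$dD_s=\varsigma(D_s)\,dW_s+g(s)\,ds,\qquad D_0=z-\gamma(T).\tag{13}$$

We use the theorem of Nakao and Le Gall [7, 8]. A one-dimensional equation has pathwise uniqueness, also up to a stopping time, if its drift is bounded and measurable and its diffusion coefficient is a function of the state that has bounded variation and is bounded below by a positive constant. Weak existence for (13) follows from a time change and Girsanov's theorem. Thus (13) has a unique strong solution on $[0,T]$.

Given this solution, define a coupling as follows.

- If $\sigma_1>\sigma_2$, set $B=W$ and $V=\int c(D)\,dB$.
- If $\sigma_1<\sigma_2$, set $V=-W$ and $B=\int c(D)\,dV$.

By Lévy's theorem this is a coupling, and it satisfies (1). So $u$ is the value function. Every optimal coupling solves (13) until $\tau\wedge T$, so its stopped law is unique. This proves (a), and also attainment in (c) when $\sigma_1>\sigma_2$.

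### Approximation in the filtration of $B$

Take a partition $(s_j)$ of $[0,T]$, and define $V$ recursively by $dV_s=c(D_{s_j})\,dB_s$ on $[s_j,s_{j+1})$. The integrand in (12) vanishes unless $c(D_s)\ne c(D_{s_j})$. Its absolute value is therefore at most
$$b^2\,\big|u_{zz}(Z_s,T-s)-u_{zz}(Z_{s_j},T-s_j)\big|.$$
For fixed $\delta$, the expected integral tends to $0$ with the mesh, because $u_{zz}$ is bounded and uniformly continuous. By Lemma 5, $\mathbb P(\tau>T)\to u(z,T)$.

### Non-attainment when $\sigma_1<\sigma_2$

As in Tanaka's equation, the obstruction is that $B$ does not determine the signs of the excursions of $D$. The next lemma handles the drift.

**Lemma 6.** Let $R$ be a Brownian meander on a bounded interval. Let $f\ge0$ be deterministic and Lipschitz, with $f(0)=0$. Then the law of $R+f$ is absolutely continuous with respect to the law of $R$.

*Proof.* The meander law is equivalent to the law of a three-dimensional Bessel process started at $0$ [9]. We may therefore assume $R=w+\int R^{-1}ds$, with $w$ a Brownian motion. Then
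$$R+f=\tilde w+\int\frac{ds}{R+f},\qquad \tilde w=w+\int\Big(f'+\frac f{R(R+f)}\Big)ds .$$
The last integrand is adapted. It is almost surely square integrable, since $f(s)\le Cs$ and $R_s\ge s^{2/3}$ for small $s$. By Girsanov's theorem and localisation, the law of $\tilde w$ is absolutely continuous with respect to Wiener measure.

For each path $w$, the equation $x=w+\int x^{-1}ds$ has at most one solution that is positive for $s>0$, because $1/x$ is decreasing. So $R$ and $R+f$ are the images of $w$ and $\tilde w$ under the same measurable map. ∎

Fix $t\in(0,T)$, and suppose some optimal coupling is adapted to $B$. Then there is a Borel map $\Psi$ such that
$$\epsilon:=\operatorname{sgn}D_t=\Psi(B|_{[0,t]})\quad\text{a.s. on }\{\tau>t\}.\tag{14}$$
By uniqueness in law, (14) also holds for the coupling constructed from (13).

Pass to the equivalent measure that removes the drift in (13). Under it, $D$ is an oscillating Brownian motion, so $D/\varsigma(D)$ is a skew Brownian motion. This is a reflected Brownian motion whose excursions receive independent signs, each sign having positive probability [10].

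On the event that $D$ vanishes before $t$, let $\ell$ be its last zero before $t$. Condition on $\ell$ and the path up to $\ell$. Then $R_s=|D_{\ell+s}|/\varsigma(D_{\ell+s})$, $s\le t-\ell$, is a meander independent of $\epsilon$.

Put $G_s=\int_\ell^{\ell+s}g$. Up to one fixed overall sign, $dB=\operatorname{sgn}(D)\,dW$. Up to that sign,
$$B_{\ell+s}-B_\ell=\begin{cases}R_s-G_s/\beta,&\epsilon=+1,\\ R_s+G_s/\alpha,&\epsilon=-1.\end{cases}$$
Apply Lemma 6 with $f=(1/\alpha+1/\beta)G$. It shows that the conditional law of $B|_{[0,t]}$ given $\epsilon=-1$ is absolutely continuous with respect to its conditional law given $\epsilon=+1$.

Let $E$ be the event that $\ell$ exists and $\tau>\ell$. It is determined by the path up to $\ell$. On $E\cap\{\epsilon=+1\}$ we have $\tau>t$, so $\Psi=+1$ almost surely there. By absolute continuity, $\Psi=+1$ almost surely on $E\cap\{\epsilon=-1\}$ too.

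However, $E\cap\{\epsilon=-1,\ \tau>t\}$ has positive probability, because skew Brownian motion has full support. This contradicts (14) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Part (c) follows by integrating (11). For the other parts, put
$$Q=p/p_\alpha,\qquad\theta(t)=Q(0,t),\qquad K_\alpha(r)=2(r-\mu)/\alpha^2.$$
By (5),
$$\partial_z\log Q=K_\alpha(\rho_\alpha)-K(\rho),\qquad(\log\theta)'=\partial_z(\rho_\alpha-\rho)(0,t).\tag{15}$$
By (7) and (11),
$$\theta(0+)=\frac\alpha\beta,\qquad\lim_{t\to\infty}Q(\mu t,t)=\frac{2\alpha}{\alpha+\beta}.\tag{16}$$

**Part (a).** In the minimum problem, $K\le K_a$ and $\rho\le\rho_a$. Both $\rho$ and $\rho_a$ vanish at $z=0$. By (15), $Q$ is nondecreasing in $z$ and $\theta$ is nondecreasing in $t$. Hence
$$Q(z,t)\ge\theta(t)\ge a/b.$$
Integrating $p\ge(a/b)p_a$ gives $u^{\min}\ge(a/b)h_a$.

In the maximum problem, $K\ge K_b$ and $\rho\ge\rho_b$. Both monotonicities reverse, so $Q\le\theta\le b/a$ and $u^{\max}\le(b/a)h_b$.

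The other two inequalities hold by definition. The constants are sharp because $u/h_\alpha\to\theta(T)$ as $z\to0$, and $\theta(0+)=\alpha/\beta$.

**Part (b).** By the monotonicities just proved and (16), the limit $\kappa=\lim_{t\to\infty}\theta(t)$ exists and lies between $\alpha/\beta$ and $2\alpha/(\alpha+\beta)$. We must show that $Q(z,t)$ has the same limit for every $z$.

Fix $L>0$ and $t_0>L/\mu$. On $[0,L]\times[t_0,\infty)$, both $\rho$ and $\rho_\alpha$ lie in $[0,\mu)$, by (3). Their difference has a fixed sign. So (4) shows that $d=|\rho-\rho_\alpha|$ satisfies
$$d_t=\Big(\frac{\alpha^2}2d_z+(\mu-\rho-\rho_\alpha)d\Big)_z .$$
Let $I(z)=\int_{t_0}^{t_1}d(z,t)\,dt$. Integrating over $[0,z]\times[t_0,t_1]$ and using $0\le d\le\mu$ gives
$$\frac{\alpha^2}2I'(z)\le\frac{\alpha^2}2I'(0)+\mu z+\mu I(z).$$
Here $I(0)=0$, and by (15),
$$I'(0)=|\log\theta(t_1)-\log\theta(t_0)|\le\log(b/a).$$
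Gronwall's inequality bounds $I(z)$ independently of $t_1$. Hence $\int_{t_0}^\infty d(z,t)\,dt<\infty$.

By Lemma 4(3), $d(z,\cdot)$ is Lipschitz on $[t_0,\infty)$. It follows that $d(z,t)\to0$. By (15) and bounded convergence,
$$\sup_{z\le L}\Big|\log\frac{Q(z,t)}{\theta(t)}\Big|\le\frac2{\alpha^2}\int_0^Ld(y,t)\,dy\to0 .$$
Thus $u/h_\alpha\to\kappa$ uniformly on $(0,L]$.

Rescaling space and time reduces the problem to $\mu=\alpha=1$, so $\kappa$ depends only on $\alpha/\beta$. The stated asymptotic formula follows from
$$h_\alpha(z,T)=\int_T^\infty\frac z{\alpha s^{3/2}}\,\varphi\Big(\frac{z-\mu s}{\alpha\sqrt s}\Big)ds .\qquad∎$$

## 7. Proof of Theorem 3

Now $a=0$. Put
$$H_s=Z_s-\mu(T-s)=z-\mu T+M_s.$$
The synchronous coupling keeps $H$ constant. For any coupling, the Dambis–Dubins–Schwarz theorem gives $M_s=w(\langle M\rangle_s)$ for a Brownian motion $w$, possibly on an extension. Also $\langle M\rangle_s\le b^2s$.

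**Part (a).** If $H_0\le0$, the synchronous coupling gives $\tau\le T$.

Suppose $H_0>0$. If $H_0+w$ stays positive on $[0,b^2T]$, then $\tau>T$. Hence every coupling satisfies
$$\mathbb P(\tau>T)\ge2N\big(H_0/(b\sqrt T)\big)-1.$$
For the stated coupling, $Z_T=0$ whenever $H$ reaches $0$ by time $T$. So equality holds.

**Part (b).** If $z>\mu T$, the synchronous coupling gives $\tau>T$. Suppose $z\le\mu T$. Let $S$ be the first zero of $H$, and put $E=\{S<\tau\wedge T\}$.

*Step 1: under the mirror coupling, $\mathbb P(E)=F(z,T)$.* Use the variable $x=\mu t-z$. For $\lambda\ge0$,
$$\varphi\Big(\frac x{b\sqrt t}\Big)m\Big(\frac{\lambda t\pm x}{b\sqrt t}\Big)=\int_0^\infty e^{-\lambda y/b^2}\frac1{b\sqrt t}\,\varphi\Big(\frac{y\pm x}{b\sqrt t}\Big)dy,$$
and this function solves $f_t=\frac{b^2}2f_{xx}$. Each term of $F$ is a difference of two such functions, multiplied by $2$.

Since $|m'(y)|\le y^{-2}$ for $y>0$, the series converges locally uniformly on $\{0\le z\le\mu t,\ t>0\}$. So $F$ is continuous there and solves the same heat equation in the interior.

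We have $F(0,t)=0$, and telescoping gives $F(\mu t,t)=2\varphi(0)m(0)=1$. Since $m$ is decreasing, $0\le F\le1$. Under the mirror coupling, $S\wedge\tau<T$ almost surely, because otherwise $Z_T=0$. Optional stopping of $F(Z_s,T-s)$ proves the claim.

*Step 2: $\mathbb P(E)\le F(z,T)$ for every coupling.* On $E$, every $r\le\langle M\rangle_S$ equals $\langle M\rangle_s$ for some $s\in[r/b^2,S]$. Hence
$$H_0+w(r)=H_s>-\mu(T-s)\ge-\mu(T-r/b^2).$$
So $H_0+w$ reaches $0$ before it reaches the line $-\mu(T-r/b^2)$. By Step 1, this event has probability $F(z,T)$.

*Step 3: the supremum is $F(z,T)$ and is not attained.* We have $\{\tau>T\}\subset E\cap\{H_T>0\}$. Optional stopping gives $\mathbb E[H_T;E]=0$. If $\mathbb P(E)>0$, it follows that
$$\mathbb P(\tau>T)<\mathbb P(E)\le F(z,T).$$
If $\mathbb P(E)=0$, then $\mathbb P(\tau>T)=0<F(z,T)$.

Conversely, use the mirror coupling until $H$ reaches $\varepsilon>0$, and the synchronous coupling afterwards. If the switch occurs before $\tau\wedge T$, then $\tau>T$. Brownian motion exceeds a level immediately after hitting it. So the probability of switching before $\tau\wedge T$ tends to $F(z,T)$ as $\varepsilon\to0$.

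*Step 4: the limit.* The term $k=0$ of $F$ equals $2h_b$. We have $-m'(y)\sim y^{-2}$ as $y\to\infty$, and $0<-m'(y)\le y^{-2}$. So, as $T\to\infty$, the ratio of the $k$-th term to the zeroth tends to $(2k+1)^{-2}$, and it is $O(k^{-2})$ uniformly for large $T$. By dominated convergence,
$$\frac{u^{\max}(z,T)}{h_b(z,T)}\to2\sum_{k\ge0}\frac1{(2k+1)^2}=\frac{\pi^2}4.\qquad∎$$
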